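\documentclass[conference,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Coding Versus Repetition in Data Deduplication Systems:\\ Tight Bounds for Arbitrary Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deduplicated store keeps few copies of each data chunk, and therefore scatters the chunks of a file. Redundancy counters this fragmentation, and it can be spent either on repeated chunks or on coded chunks. Li, Sima, Shomorony and Milenkovic bounded the advantage of coding for stores with at most one redundant chunk and left larger redundancy open. We treat every level of redundancy and allow nonlinear codes. There are three main results. First, for the \emph{stretch metric}, the largest possible coding gain at equal storage is $\Theta(\log n)$ for $n$ chunks, and $\Theta(\log r)$ for $r$ redundant chunks and files of bounded length. These orders are attained by XOR codes on graph-structured files. If repetition may use $(1+\varepsilon)r$ redundant chunks, the gain is $O(1/\varepsilon)$ for every file system. The proofs rest on a new entropy inequality and a random folding of the store. Second, if no fragmentation is allowed, coding saves at most a factor of three in storage. Third, for the \emph{jump metric} on general file collections, a second read makes the gain almost as large as it can be. We exhibit files that an XOR store serves with two reads each, while every uncoded store of the same length needs $\Omega(n/\log\log n)$ reads for some file.
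\end{abstract}

\section{Introduction}\label{sec:intro}
Deduplication splits files into chunks and stores a shared chunk only once. The price is \emph{fragmentation}: the chunks of one file may lie far apart, which slows down retrieval. Storage systems respond by giving up part of the savings and writing some chunks again~\cite{kaczmarczyk,lillibridge}. It is natural to ask whether the same space would be better spent on coded chunks.

Li, Sima, Shomorony and Milenkovic~\cite{LSSM} introduced a model for this question. Chunks are the vertices of a graph, files are its short paths, and the store is a string of plain or coded chunks. The \emph{stretch metric} measures how long a substring must be read to recover a file. The \emph{jump metric} counts the substrings needed when nothing superfluous may be read. They proved that coding does not help without redundancy. With one redundant chunk, they showed that linear coding improves the stretch by a factor of at most $2$ and the jump metric by at most an additive $2$, and they gave examples with gains of about $3/2$ and of $1$, respectively. They also showed that linear coding does not shorten fragmentation-free stores for files of at most two chunks. Their open problems include stores with more redundant chunks and the interior of the redundancy--fragmentation trade-off curves. To our knowledge, it was not known whether the coding gain is bounded for either metric.

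We show that the stretch gain is unbounded and determine its order, which is logarithmic. We also show that it is fragile: repetition matches any code to within a constant factor once it is given one percent more redundancy. Hence lower bounds for uncoded stores, which are combinatorial, extend to all codes. For graphs of bounded degree and files of bounded length, this describes the whole coded trade-off curve up to constant factors on both axes. The jump metric behaves differently. Coding saves at most a constant factor in storage when each file must be read in one piece, but it can save a polynomial factor when two pieces are allowed.

The stretch bound comes from two estimates that match. An entropy inequality shows that making a chunk recoverable in two places costs one redundant chunk, less a discount. The discount is the total length of the two recovery intervals divided by their span. An uncoded store can earn a comparable discount by \emph{folding}, which brings the two places together with about that probability. One fold only serves spans of one order of magnitude, whereas a code can collect the discounts at all orders at once. This is the source of the logarithm.

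Section~\ref{sec:review} gives a basic example, Section~\ref{sec:formulation} defines the model, and Section~\ref{sec:summary} lists the results. Sections~\ref{sec:stretch} and~\ref{sec:jump} treat the two metrics. Related work and open problems appear in Sections~\ref{sec:related} and~\ref{sec:future}.

\section{Review of Repetition and Coding Approaches}\label{sec:review}
With repetition, each additional place at which a chunk is available costs one position. A code can do better because overlapping substrings can share positions. In~\cite{LSSM}, a chain of XORs of consecutive chunks makes many chunks recoverable from two \emph{adjacent} substrings, at the cost of one redundant chunk. The following variant saves space even when the two substrings are far apart.

\begin{example}\label{ex:prefix}
Suppose that $y_1,\ldots,y_{2h}$ are needed at $2h$ consecutive places, and that $y_{i+h}=y_i$ for $i\le h$. Put $z_0=0$ and $z_i=y_1\oplus\cdots\oplus y_i$. Every chunk occurs twice, so $z_{2h}=0$. It therefore suffices to store $z_1,\ldots,z_{2h-1}$, and $y_i=z_{i-1}\oplus z_i$ is recovered from at most two neighboring entries.
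\end{example}

The example saves only one position in $2h$. We will see that these savings can be added over many values of $h$, giving a harmonic sum, and that for bounded file lengths no code achieves a stretch gain of larger order.

\section{Problem Formulation}\label{sec:formulation}
We write $[m]=\{1,\ldots,m\}$, and $\log$ is to base $2$. An \emph{interval} is a nonempty set of consecutive positions, and $\dist(I,I')=\min\{|i-j|:i\in I,\,j\in I'\}$.

\underline{File model.} There are $n$ chunks $V=\{x_1,\ldots,x_n\}$ of $d$ bits each. A \emph{file system} $\cP$ is a family of nonempty subsets of $V$, called files, whose union is $V$. Every file has at most $t\le n$ chunks. The model of~\cite{LSSM} is the case $\cP=P(G,\le t)$, in which the files are the simple paths with at most $t$ vertices in a graph $G$ on $V$.

\underline{Storage model.} A \emph{coded store} is a string $s=(s_1,\ldots,s_m)$. Each entry has $d$ bits and is a fixed, arbitrary function of the chunks, and $s$ determines all chunks. The \emph{redundancy} is $r=m-n$. The store is \emph{uncoded} if each entry is a chunk, and it is an \emph{XOR store} if each entry is a bitwise XOR of chunks. A set $Q$ of positions \emph{recovers} a chunk if that chunk is a function of $s_Q=(s_j)_{j\in Q}$. Let $X(Q)$ be the set of chunks that $Q$ recovers.

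\underline{Fragmentation metrics.} The \emph{stretch} of a file $p$ is the least value of $|I|/|p|$ over intervals $I$ that recover $p$. Its \emph{jump number} is the least number of disjoint intervals of total length $|p|$ that together recover $p$, or $\infty$ if there are none. For a store, we take the maximum over files. The minima over stores of length $m$ are denoted by $S^u(\cP,m)$ and $J^u(\cP,m)$ for uncoded stores, and by $S^c(\cP,m)$ and $J^c(\cP,m)$ for coded stores. All four are nonincreasing in $m$, since a store can be padded at its end. For $\cP=P(G,\le t)$ we write $S^u_t(G,m)$ and $S^c_t(G,m)$. A store has \emph{zero fragmentation} if its stretch, or equivalently its jump number, is $1$.

We use two basic facts. Let the chunks be independent and uniform, and measure entropy in units of $d$ bits. Then, for disjoint $Q$ and $Q'$,
\begin{equation}\label{eq:basic}
|X(Q)|\le H(s_Q)\le |Q|,\qquad H(s_Q)+H(s_{Q'})-H(s_{Q\cup Q'})\ge |X(Q)\cap X(Q')|.
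\end{equation}
The second inequality holds because its left side is the mutual information of two variables that both determine the chunks in $X(Q)\cap X(Q')$. Next, suppose that $Q$ recovers $p$ and $|Q|=|p|$. The decoder maps at most $2^{d|p|}$ values of $s_Q$ onto the $2^{d|p|}$ contents of $p$, so
\begin{equation}\label{eq:exact}
s_Q\text{ is a bijective function of the chunks in }p.
\end{equation}
In particular, the reads counted by the jump number involve no chunk outside the file, as required in~\cite{LSSM}.

\section{Summary of Results}\label{sec:summary}
Our upper bounds on the coding gain hold for nonlinear codes and every $d$. Our lower bounds use only XOR stores. For the stretch metric, the results are as follows.
\begin{enumerate}
\item Theorem~\ref{thm:main} and Corollary~\ref{cor:main} give, for every file system,
\[
\frac{S^u(\cP,n+r)}{S^c(\cP,n+r)}=O\big(\min\{\log 2n,\ \log (2t(r+1))\}\big).
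\]
If the uncoded store may use $(1+\varepsilon)r$ redundant chunks, the ratio is $O(\min\{1/\varepsilon,\log(2t/\varepsilon)\})$.
\item Theorem~\ref{thm:lower} gives matching examples of the form $P(G,\le t)$ for every fixed $t\ge2$. The worst-case gain is thus $\Theta(\log n)$ over systems with at most $n$ chunks. For fixed $t\ge 2$, it is $\Theta(\log r)$ over redundancies at most $r$, and $\Theta(\log(1/\varepsilon))$ with slack $\varepsilon\to0$.
\item Corollary~\ref{cor:curve} expresses the coded trade-off curve of a bounded-degree graph, up to constant factors, through the number of vertices that must be deleted to reduce its bandwidth.
\item Theorem~\ref{thm:zero} shows that coding shortens zero-fragmentation stores by a factor of at most $3$, for all file systems.
\end{enumerate}
For the jump metric, the results are as follows.
\begin{enumerate}
\item Proposition~\ref{prop:jump} shows that $r$ redundant chunks give an additive gain of at most $r$ when single chunks are files.
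\item Theorem~\ref{thm:jump} shows that this is tight up to a polylogarithmic factor, and that repetition may need almost the square of the storage used by a code with two reads. These examples are general file systems; they are not of the form $P(G,\le t)$.
\end{enumerate}

\section{The Stretch Metric: Results}\label{sec:stretch}
Our main result converts any coded store into an uncoded one. The parameter $\Delta$ is the extra space granted to the uncoded store. We have not optimized the constant.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\cP$ be a file system on $n$ chunks whose files have at most $t\le n$ chunks. Let $r,\Delta\ge0$ be integers, and put $q=\lceil (r+1)/(\Delta+1)\rceil$. Then
\[
S^u(\cP,n+r+\Delta)\le C\min\{q,\ \log(2tq),\ \log(2n)\}\; S^c(\cP,n+r).
\]
\end{theorem}

The choice $\Delta=0$ gives $q=r+1$, and the choice $\Delta=\lfloor\varepsilon r\rfloor$ gives $q\le 1/\varepsilon+2$. This yields the following.

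\begin{corollary}\label{cor:main}
For every file system, every $r\ge 0$ and every $0<\varepsilon\le1$,
\begin{align*}
S^u(\cP,n+r)&\le C\min\{\log(2n),\ \log(2t(r+1))\}\;S^c(\cP,n+r),\\
S^u(\cP,n+\lfloor(1+\varepsilon)r\rfloor)&\le C\min\{3/\varepsilon,\ \log(6t/\varepsilon)\}\;S^c(\cP,n+r).
\end{align*}
\end{corollary}

\subsection{An Entropy Bound on the Redundancy}
\begin{definition}
A \emph{copy} in a coded store is a pair $(x,I)$, where the interval $I$ recovers the chunk $x$. A set of copies is \emph{admissible} if copies of the same chunk have disjoint intervals. In an admissible set, order the copies of each chunk from left to right. A \emph{link} $e$ is a pair of consecutive copies $(x,I),(x,I')$. Its \emph{span} is the smallest interval containing $I\cup I'$. We write $D_e$ for the length of the span, and put
\[
\lambda_e=|I|+|I'|,\qquad w_e=\lambda_e/D_e .
\]
We call $w_e$ the \emph{weight} of the link.
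\end{definition}

In an uncoded store, every link costs a full redundant chunk. The next lemma shows that a code reduces this cost by at most the weight of the link.

\begin{lemma}\label{lem:entropy}
For every admissible set of copies whose intervals lie in an interval $U$,
\[
\sum_{\text{links }e}(1-w_e)\le |U|-H(s_U).
\]
\end{lemma}
\begin{IEEEproof}
Cut $U$ at its $|U|-1$ boundaries between neighboring positions, one at a time, in uniformly random order. Consider the sum of the entropies of the current pieces. It starts at $H(s_U)$ and ends at no more than $|U|$. By~\eqref{eq:basic}, a cut that splits a piece into $Q$ and $Q'$ raises the sum by at least $|X(Q)\cap X(Q')|$.

Let $e$ join $(x,I)$ and $(x,I')$. There are $D_e-1$ boundaries inside its span, and $D_e-\lambda_e+1$ of them lie between $I$ and $I'$. Say that $e$ is \emph{caught} if the first cut inside its span lies between $I$ and $I'$. This happens with probability $(D_e-\lambda_e+1)/(D_e-1)\ge 1-w_e$. Just before that cut, the whole span is in one piece, so the cut has $x\in X(Q)\cap X(Q')$.

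A boundary lies between the two intervals of at most one link of each chunk. A cut therefore catches at most $|X(Q)\cap X(Q')|$ links. Hence at most $|U|-H(s_U)$ links are caught in total, and the lemma follows by taking expectations.
\end{IEEEproof}

\subsection{Replacing a Code by Repetitions}
Fix a coded store of length $m=n+r$ and stretch $\sigma$, and note that $1\le\sigma\le m$. For each file $p$, fix an interval $I_p$ that recovers it. By enlarging $I_p$ if necessary, we may assume that
\begin{equation}\label{eq:windows}
\lfloor\sigma\rfloor\le |I_p|\le\sigma|p|\le\sigma t .
\end{equation}
Let $K\ge2$ be an integer, to be chosen later.

\begin{lemma}\label{lem:select}
There is an admissible set of copies, with intervals among the $I_p$, that has the following properties.
\begin{enumerate}
\item[(a)] For each file $p$ and each $x\in p$, some copy $(x,I)$ has $|I|\le|I_p|$ and $\dist(I,I_p)\le K|I_p|$.
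\item[(b)] The intervals $I,I'$ of each link satisfy $\dist(I,I')>K\max\{|I|,|I'|\}$.
\item[(c)] Let $A$ be the number of links and $W$ their total weight. There are $n+A$ copies, and
\[
A\le r+W,\qquad A\le r+2r/K\le 2r .
\]
\item[(d)] Each copy $(x,I)$ can be given an \emph{anchor} in $I$, so that no position is the anchor of more than two copies.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For each chunk $x$, scan the intervals $I_p$ with $x\in p$ in order of nondecreasing length. Accept $(x,I_p)$ if $\dist(I_p,I)>K|I_p|$ for every copy $(x,I)$ accepted earlier. This gives (a) and (b).

Every chunk has a copy, so there are $n+A$ copies. Lemma~\ref{lem:entropy} with $U=[m]$ gives $A-W\le r$. By (b),
\[
D_e=\lambda_e+\dist(I,I')-1\ge\lambda_e(1+K/2),
\]
so $w_e\le 2/(K+2)\le 1/2$. Thus $A\le r+2A/(K+2)$, which proves (c).

For (d), consider the copies whose intervals lie in an interval $U$. They involve at most $H(s_U)$ different chunks by~\eqref{eq:basic}. Their links are links of the full set and have weight at most $1/2$, so by Lemma~\ref{lem:entropy} there are at most $2(|U|-H(s_U))$ of them. The number of these copies is therefore at most $2|U|$. Now take any set of copies and split the union of their intervals into maximal intervals. Applying the bound to each of these shows that the number of copies is at most twice the size of the union. Hall's theorem, with two slots per position, provides the anchors.
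\end{IEEEproof}

Writing the copies in the order of their anchors gives an uncoded store of length $n+A$. This may exceed $n+r$ by as much as $W$. We remove the excess by folding.

\subsection{Random Folding}
A \emph{fold} is a map $\varphi:\mathbb Z\to\mathbb Z$ that satisfies $|\varphi(j+1)-\varphi(j)|=1$ for all $j$ and takes each value at most three times. It \emph{closes} a link with intervals $I,I'$ and anchors $u,v$ if
\[
|\varphi(u)-\varphi(v)|\le K\max\{|I|,|I'|\}.
\]

\begin{lemma}\label{lem:store}
If a fold closes $M\ge 0$ links, then there is an uncoded store of length at most $n+A-M/2$ and stretch at most $24(K+1)\sigma$.
\end{lemma}
\begin{IEEEproof}
Number the links of each chunk from left to right. Keep the closed links with odd numbers or those with even numbers, whichever are more. At least $M/2$ links are kept, and no two share a copy. From each kept link, delete the copy with the longer interval, breaking ties arbitrarily. The other copy survives. Write the chunks of the surviving copies in nondecreasing order of the images of their anchors under $\varphi$. Each value of $\varphi$ accounts for at most six entries.

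Fix a file $p$ and a position $z\in I_p$. For $x\in p$, let $(x,I)$ be the copy from Lemma~\ref{lem:select}(a). Its anchor $u$ satisfies
\[
|\varphi(u)-\varphi(z)|\le|u-z|<(K+2)|I_p|.
\]
If this copy was deleted, then a copy of $x$ with anchor $v$ survived, where $|\varphi(v)-\varphi(u)|\le K|I|\le K|I_p|$. In either case, $x$ has a surviving copy whose image is at distance less than $(2K+2)|I_p|$ from $\varphi(z)$. The entries with such images form a substring of length at most $24(K+1)|I_p|\le 24(K+1)\sigma|p|$.
\end{IEEEproof}

\begin{lemma}\label{lem:fold}
For every integer $h\ge1$, some fold closes at least $\frac K6\sum_{e:\,h/2<D_e\le h}w_e$ links.
\end{lemma}
\begin{IEEEproof}
Let $\varphi_0$ alternately rise for $2h$ steps and fall for $h$ steps:
\[
\varphi_0(j)=\begin{cases}j,&0\le j\le 2h,\\ 4h-j,&2h\le j\le 3h,\end{cases}
\qquad \varphi_0(j+3h)=\varphi_0(j)+h .
\]
On $\{0,\ldots,3h-1\}$ it takes each residue modulo $h$ three times, so it is a fold. Let $\varphi(j)=\varphi_0(j+\theta)$, with $\theta$ uniform in $[3h]$. Each integer is a turning point of $\varphi$ with probability $2/(3h)$, and distinct turning points are at least $h$ apart.

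Consider a link with $h/2<D_e\le h$, intervals $I,I'$ and anchors $u<v$. Put $\tau=K\max\{|I|,|I'|\}$. Then $\tau<v-u<h$ by Lemma~\ref{lem:select}(b), so $[u,v]$ contains at most one turning point. If it contains a turning point $c$, then $|\varphi(u)-\varphi(v)|=|2c-u-v|$. At least $\tau$ integers $c$ satisfy $|2c-u-v|\le\tau$, and they all lie in $[u,v]$. The link is therefore closed with probability at least
\[
\frac{2\tau}{3h}\ge\frac{K\lambda_e}{6D_e}=\frac{Kw_e}{6}.
\]
Some value of $\theta$ closes at least the expected number of links.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma=S^c(\cP,n+r)$, and start from an optimal coded store.

First take $K=3q$. By Lemma~\ref{lem:select}(c), $A\le r+2r/(3q)<r+\Delta+1$, so $A\le r+\Delta$. Lemma~\ref{lem:store} with the identity map gives a store of length at most $n+r+\Delta$ and stretch $O(q\sigma)$.

For the logarithmic bounds, put
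\[
R=\min\{q,n\},\qquad \Lambda=\log(32tR),\qquad K=\lceil24\Lambda\rceil .
\]
Since $\Lambda\le5\min\{\log(2tq),\log(2n)\}$, it suffices to find a store of length at most $n+r+\Delta$ and stretch at most $24(K+1)\sigma$. If $A\le r$, the identity map again suffices. So assume that $A>r$. Call a link \emph{light} if $w_e<1/(4R)$, and \emph{heavy} otherwise. Let $W_0$ and $W_1$ be the total weights of the light and heavy links. We claim that
\begin{equation}\label{eq:light}
W_0<W_1+\Delta+1 .
\end{equation}

If $R=q$, then $W_0\le A/(4q)\le r/(2q)<\Delta+1$. Otherwise $R=n<q$, so $r\ge n$ and $m\le2r<2A$. A position lies in at most two spans of each chunk, so $\sum_eD_e\le2mn\le4An$. As $\lambda_e\ge2$, the Cauchy--Schwarz inequality gives
\[
W\ge\sum_e\frac2{D_e}\ge\frac{2A^2}{\sum_eD_e}\ge\frac A{2n}.
\]
Thus $W_0\le A/(4n)\le W/2$, and $W_0\le W_1$. This proves~\eqref{eq:light}.

By~\eqref{eq:windows}, every link has $\sigma\le\lambda_e\le2\sigma t$. A heavy link therefore has $\sigma\le D_e\le8tR\sigma$, and $\lceil\log D_e\rceil$ takes at most $\Lambda$ values on the heavy links. Hence, for some power of two $h$, the links with $h/2<D_e\le h$ have total weight at least $W_1/\Lambda$. Lemma~\ref{lem:fold} gives a fold that closes $M\ge KW_1/(6\Lambda)\ge4W_1$ links. The store of Lemma~\ref{lem:store} then has length at most
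\[
n+A-2W_1\le n+r+W_0-W_1<n+r+\Delta+1 .
\]
Its length is an integer, so it is at most $n+r+\Delta$.
\end{IEEEproof}

\begin{remark}
The construction uses the intervals $I_p$ but never evaluates the code. Given these intervals, it takes time polynomial in $m$ and $|\cP|$: it consists of a greedy scan, a bipartite matching, and a search over $h$ and $\theta$.
\end{remark}

\subsection{A Logarithmic Coding Gain}
We now superimpose the codes of Example~\ref{ex:prefix} for $h=1,\ldots,L$. For fixed $t$, the result shows that each of the logarithms in Corollary~\ref{cor:main} is necessary.

\begin{theorem}\label{thm:lower}
For all integers $t\ge2$ and $L\ge55$, there are a graph $G$ with $n\le3tL^2$ vertices and a redundancy $r\le tL^2$ such that
\[
S^u_t\big(G,\,n+\lfloor(1+1/L)r\rfloor\big)\ge\frac{\ln L}{128\,t}\;S^c_t(G,n+r).
\]
The coded bound is achieved by an XOR store.
\end{theorem}
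\begin{IEEEproof}
\emph{The graph.} Take disjoint cliques $C_1,\ldots,C_{2L}$ with $tL$ vertices each. For each $h\in[L]$, split the first $2h\lfloor L/h\rfloor$ indices into \emph{$h$-runs} of $2h$ consecutive indices. Whenever $i$ and $i+h$ lie in the same $h$-run, add an \emph{$h$-bridge}. This is a path on $t-1$ new vertices, whose first vertex is adjacent to all of $C_i$ and whose last vertex is adjacent to all of $C_{i+h}$. Each index in an $h$-run has exactly one $h$-bridge. So each clique has at most $L$ bridges, and two cliques share at most one.

The numbers of bridges and of runs are, respectively,
\[
E=\sum_{h=1}^Lh\lfloor L/h\rfloor\le L^2,\qquad
T=\sum_{h=1}^L\lfloor L/h\rfloor\ge\frac L2\ln L\ge 2L .
\]
We have $n=2tL^2+(t-1)E$. Put $r=(t-1)(E-T)$, and let $m_0=n+(t-1)E$ be the length needed to store each clique once and each bridge twice. Then $n+r=m_0-(t-1)T$.

A path that meets two cliques must traverse a bridge, and so has at least $t+1$ vertices. Hence each file is contained in the union $N_i$ of some clique $C_i$ and its bridges.

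\emph{The coded store.} For $i$ in an $h$-run, let $y_{i,h}$ be the vector of the $t-1$ chunks on the $h$-bridge at $C_i$, listed from first to last. If the run is $\{a+1,\ldots,a+2h\}$, put
\[
z_{i,h}=y_{a+1,h}\oplus\cdots\oplus y_{i,h}.
\]
Each bridge of the run occurs twice in $z_{a+2h,h}$, so this vector is zero. Row $i$ of the store consists of the chunks of $C_i$ and the vectors $z_{i,h}$ for which $i$ lies in an $h$-run but is not its last index. The store is the concatenation of the rows. One vector is omitted per run, so its length is $m_0-(t-1)T=n+r$. As in Example~\ref{ex:prefix}, rows $i-1$ and $i$ recover $N_i$, where row $0$ is empty. A row has at most $2tL$ entries, so
\begin{equation}\label{eq:coded}
S^c_t(G,n+r)\le4tL .
\end{equation}

\emph{Uncoded stores.} Consider an uncoded store of stretch $\sigma$. Call a vertex \emph{single} if it is stored exactly once, and call a clique \emph{pinned} if it contains a single vertex. A vertex of $C_i$ and a vertex on a bridge at $C_i$ lie in a common file. They therefore have occurrences at distance less than $t\sigma$.

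Let $C_i$ have a single vertex at position $z$, and suppose that $g$ of its bridges contain a single vertex. These single vertices are at distance less than $t\sigma$ from $z$. So every vertex of the $g$ cliques at the other ends of these bridges occurs at distance less than $2t\sigma$ from $z$. These cliques are distinct, which gives $gtL\le4t\sigma$, or $g\le4\sigma/L$. Summing over at most $2L$ pinned cliques, the bridges at pinned cliques contain at most $8\sigma(t-1)$ single vertices.

A clique that is not pinned uses at least $tL$ more positions than it does in the count $m_0$, while its bridges contain at most $(t-1)L$ single vertices. The store therefore has length at least $m_0-8\sigma(t-1)$.

Finally, $r/L\le(t-1)L\le(t-1)T/2$. A store of length at most $n+r+r/L$ thus has length at most $m_0-(t-1)T/2$. It follows that $\sigma\ge T/16\ge(L\ln L)/32$. Comparison with~\eqref{eq:coded} completes the proof.
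\end{IEEEproof}

\subsection{The Trade-off Curve for Graphs of Bounded Degree}
Let $r^c_t(G,\sigma)$ be the least redundancy of a coded store for $P(G,\le t)$ with stretch at most $\sigma$. Let $\delta(G,b)$ be the least number of vertices whose deletion leaves a graph of bandwidth at most $b$, that is, a graph with an ordering in which adjacent vertices are at most $b$ apart. The next result covers the sparse Hamiltonian graphs of~\cite{LSSM}, whose maximum degree is at most $3$.

\begin{corollary}\label{cor:curve}
If $G$ has maximum degree at most $\gamma$, where $\gamma\ge1$, then for all $t\ge2$ and $\sigma\ge1$,
\[
\tfrac12\,\delta(G,2C\sigma)\le r^c_t(G,\sigma)\le t^3\gamma^t\,\delta(G,\sigma).
\]
The lower bound does not require the degree assumption.
\end{corollary}
\begin{IEEEproof}
Apply Theorem~\ref{thm:main} with $\Delta=r=r^c_t(G,\sigma)$, so that $q=1$. It gives an uncoded store of stretch at most $C\sigma$ in which at most $2r$ chunks are repeated. Deleting these chunks leaves an ordering of bandwidth at most $2C\sigma$.

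Conversely, suppose that $G-Z$ has bandwidth at most $\sigma$, and store its vertices in a corresponding order. A path with $\ell$ vertices that avoids $Z$ lies in an interval of length at most $1+(\ell-1)\sigma\le\ell\sigma$. Append every file that meets $Z$ in full. Each vertex lies in at most $t^2\gamma^t$ files, so this adds at most $t^3\gamma^t|Z|$ entries.
\end{IEEEproof}

\subsection{Zero-Fragmentation Stores}
Theorem~\ref{thm:main} allows the stretch to grow by a constant factor, so stretch exactly $1$ needs a separate argument. Let $m^u(\cP)$ and $m^c(\cP)$ be the least lengths of uncoded and coded stores with zero fragmentation. The equality proved in~\cite{LSSM} for $t=2$ fails for general file systems with $t=3$.

\begin{example}
The store $(x_1,x_2,x_3,x_2\oplus x_5,x_4,x_5,x_6)$ has zero fragmentation for the files with index sets
\[
\{1,2\},\ \{2,3\},\ \{2,3,5\},\ \{2,4,5\},\ \{4,5\},\ \{5,6\}.
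\]
If an uncoded zero-fragmentation store held $x_2$ only once, its neighbors would be $x_1$ and $x_3$, and the file $\{2,4,5\}$ would not be contiguous. Symmetrically, $x_5$ must be repeated. Thus $m^c\le7<8\le m^u$.
\end{example}

\begin{theorem}\label{thm:zero}
Every file system satisfies $m^u(\cP)\le3\,m^c(\cP)$.
\end{theorem}

Fix a coded zero-fragmentation store, and for each file an interval $I_p$ of length $|p|$ that recovers it. Let $Y_j$ be the set of chunks on which $s_j$ depends. By~\eqref{eq:exact}, the entries in $I_p$ are independent uniform functions of the chunks in $p$. Hence
\begin{equation}\label{eq:hall}
\bigcup_{j\in Q}Y_j\subseteq p\quad\text{and}\quad\Big|\bigcup_{j\in Q}Y_j\Big|\ge H(s_Q)=|Q|\qquad\text{for all }Q\subseteq I_p .
\end{equation}
Say that a string of chunks \emph{serves} $p$ if one of its substrings is a permutation of $p$.

\begin{lemma}\label{lem:cross}
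Fix a boundary between two positions. Let $U$ be the union of the intervals $I_p$ that cross it. Then one string of $|U|$ chunks serves all the corresponding files.
\end{lemma}
\begin{IEEEproof}
Number the positions of $U$ on each side of the boundary outwards from $1$. Let $A_i$ be the union of the sets $Y$ at the first $i$ left positions, and define $B_j$ likewise on the right. A crossing file has \emph{type} $(i,j)$ if it occupies $i$ left and $j$ right positions. By~\eqref{eq:hall}, such a file contains $A_i\cup B_j$, and
\begin{equation}\label{eq:types}
|A_{i'}\cup B_{j'}|\ge i'+j'\qquad(0\le i'\le i,\ 0\le j'\le j).
\end{equation}
Let $\beta(x)$ be the least $j$ with $x\in B_j$, or $\infty$ if there is none. Fill the left positions in order. At position $i$, place a chunk of $A_i$ that has not yet been used and has the largest value of $\beta$ among such chunks. This is possible since $|A_i|\ge i$. Let $F_i$ be the set of the first $i$ choices.

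For a right position $j$, let $i(j)$ be the largest number of left positions occupied by a crossing file that uses $j$. We claim that $|B_j\setminus F_{i(j)}|\ge j$. If $F_{i(j)}$ misses $B_j$, this follows from $|B_j|\ge j$. Otherwise, let $i'\le i(j)$ be the last step up to $i(j)$ at which a chunk of $B_j$ was chosen. The chunks of $A_{i'}\setminus B_j$ have larger values of $\beta$, so all of them had already been used. By~\eqref{eq:types},
\[
|B_j\setminus F_{i(j)}|=|B_j\cup F_{i'}|-i'\ge|B_j\cup A_{i'}|-i'\ge j .
\]
We can therefore fill the right positions in order with distinct chunks, choosing from $B_j\setminus F_{i(j)}$ at position $j$. A file $p$ of type $(i,j)$ has $i\le i(j')$ for all $j'\le j$. Its $|p|$ positions thus hold distinct chunks of $A_i\cup B_j\subseteq p$, as required.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:zero}]
Take a shortest coded zero-fragmentation store, of length $m$. Every position lies in some $I_p$, since otherwise it could be deleted. Put $c_0=0$. While $c_k<m$, let $c_{k+1}$ be the largest right endpoint of an interval $I_p$ containing $c_k+1$. The segments $U_k=\{c_{k-1}+1,\ldots,c_k\}$ partition $[m]$.

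Each $U_k$ is contained in some $I_p$. By~\eqref{eq:hall} and Hall's theorem, the sets $Y_j$ with $j\in U_k$ have distinct representatives. These form a string of length $|U_k|$ that serves every file whose interval lies in $U_k$.

Any other interval $I_p$ starts in some $U_k$ and contains $c_k+1$, so it lies in $U_k\cup U_{k+1}$. By Lemma~\ref{lem:cross}, for each $k$ all such files are served by one string of length at most $|U_k|+|U_{k+1}|$. The concatenation of all these strings has length at most $3m$.
\end{IEEEproof}

\section{The Jump Metric: Results}\label{sec:jump}
By Theorem~\ref{thm:zero}, coding saves at most a constant factor in storage at jump number $1$. We first bound the gain in the number of jumps, and then show that jump number $2$ already comes close to this bound.

\subsection{An Additive Bound}
The following proposition refines the argument given in~\cite{LSSM} for $r=1$. It lowers their bound from $2$ to $1$, which their example attains.

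\begin{proposition}\label{prop:jump}
If every single chunk is a file, then $J^u(\cP,n)\le J^c(\cP,n+r)+r$.
\end{proposition}
\begin{IEEEproof}
Take an optimal coded store, with jump number $J$. By~\eqref{eq:exact}, each chunk has an entry that is a bijective function of that chunk alone. Keep one such entry per chunk, replace it by the chunk, and delete the other $r$ entries. Of the $|p|$ entries read for a file $p$, at least $|p|-r$ remain. They form at most $J$ intervals, and by~\eqref{eq:exact} they are distinct chunks of $p$. Read the at most $r$ missing chunks one at a time.
\end{IEEEproof}

\subsection{Coding Versus Repetitions with Two Reads}
The files below are unions of two overlapping sets. A code can supply the missing part of a union without knowing in advance which part is missing. An uncoded store has to partition each union exactly.

\begin{theorem}\label{thm:jump}
There is a constant $c>0$ such that, for all sufficiently large $n$ and all integers $2\le k\le2^{cn}$, some file system on $n$ chunks has the following properties. It consists of the single chunks and at most $\binom k2$ other files, and:
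\begin{enumerate}
\item[(a)] an XOR store of length $O(nk\log k)$ has jump number at most $2$;
\item[(b)] every uncoded store with jump number at most $cn/\log k$ has length at least $cnk^2/\log^2n$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The files are the single chunks and the unions $A_i\cup A_j$, $i<j$, of sets $A_1,\ldots,A_k\subseteq V$ chosen below.

\emph{Part (a).} This part holds for any choice of the sets. Store every chunk once, and store each $A_i$ contiguously. For each $j$, append $\lceil7\ln k\rceil$ batches, each consisting of $n$ independent, uniformly random XORs of chunks of $A_j$. The total length is $O(nk\log k)$.

To recover $A_i\cup A_j$, read $A_i$ and the first $|A_j\setminus A_i|$ entries of a batch for $j$. The total length read is $|A_i\cup A_j|$. Decoding succeeds if the coefficients of these entries on $A_j\setminus A_i$ form an invertible matrix. A random square binary matrix is invertible with probability $\prod_{\ell}(1-2^{-\ell})>1/4$. Since $\binom k2(3/4)^{7\ln k}<1$, some choice of batches contains a successful batch for every pair.

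\emph{Choice of the sets.} Choose the $A_i$ independently and uniformly at random. Put $b=\lceil200\ln k\rceil$ and $g=\lceil200\ln n\rceil$. For a set $B$ of $b$ chunks, let $\Gamma_B$ be the graph on $[k]$ that joins $i$ and $j$ if $|B\cap(A_i\triangle A_j)|>0.6b$. We claim that, with probability tending to $1$,
\begin{enumerate}
\item[(i)] $|A_i\triangle A_j|\ge0.49n$ and $|A_i\cap A_j|\le0.26n$ for all $i<j$;
\item[(ii)] every $\Gamma_B$ has at most $g^2/2$ edges.
\end{enumerate}
We use Hoeffding's inequality: a binomial variable with $N$ trials deviates from its mean by at least $\eta N$ in a given direction with probability at most $e^{-2\eta^2N}$. It shows that (i) fails with probability at most $k^2e^{-0.0002n}$, which tends to $0$ if $c\le10^{-4}$.

For (ii), fix $B$ and a forest on $[k]$ with $g$ edges. The sets $A_i\triangle A_j$ along its edges are independent and uniform. So the forest lies in $\Gamma_B$ with probability at most $e^{-0.02bg}$. There are at most $k^{2g}\le e^{0.01bg}$ such forests and at most $n^b\le e^{0.005bg}$ sets $B$. With probability at least $1-e^{-0.005bg}$, no $\Gamma_B$ contains a forest with $g$ edges. A component with $f$ edges in its spanning tree has at most $f(f+1)/2$ edges, so (ii) follows. Fix sets that satisfy (i) and (ii).

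\emph{Part (b).} Consider an uncoded store of length $m$ and jump number $J\le n/(40b)$. Divide it into consecutive \emph{blocks} of length $b$, ignoring any remainder. Fix $i<j$. Give each chunk of $A_i\triangle A_j$ the score $2$, and each chunk of $A_i\cap A_j$ the score $-3$. By (i), the file $A_i\cup A_j$ has total score at least $0.2n$.

This file is partitioned into at most $J$ substrings of the store. All but at most $2bJ$ of its chunks lie in blocks that are contained in these substrings. The exceptional chunks contribute at most $4bJ\le0.1n$, and a block contributes at most $2b$. Hence at least $n/(20b)$ of these blocks have positive score. Such a block holds a set $B$ of $b$ distinct chunks, more than $0.6b$ of which lie in $A_i\triangle A_j$. Thus $\{i,j\}$ is an edge of $\Gamma_B$.

By (ii), each block is counted in this way for at most $g^2/2$ pairs. Therefore
\[
\frac mb\cdot\frac{g^2}2\ge\binom k2\frac n{20b},\qquad\text{so}\qquad m\ge\binom k2\frac n{10g^2}.
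\]
Since $b\le140\log k$ and $g\le140\log n$, the theorem holds with $c=10^{-6}$.
\end{IEEEproof}

\begin{remark}
Storing every file in full takes $O(nk^2)$ positions. So on these systems, an uncoded store with at most $cn/\log k$ jumps saves only a factor $O(\log^2n)$ over performing no deduplication. Two choices of $k$ are of particular interest.
\begin{enumerate}
\item For $k=\lceil\log^3n\rceil$, the coded length is $m=O(n\log^3n\log\log n)$, which is below the bound in (b). Hence $J^c(\cP,m)\le2$, while $J^u(\cP,m)=\Omega(n/\log\log n)$. No file ever needs more than $n$ jumps in an uncoded store, and the gain is within a polylogarithmic factor of the bound $r=m-n$ in Proposition~\ref{prop:jump}.
\item For $k=\lfloor2^{\sqrt n}\rfloor$, a coded store of length $m$ needs two jumps, while an uncoded store needs length $m^{2-o(1)}$ even if it is allowed $c\sqrt n$ jumps.
\end{enumerate}
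\end{remark}

\section{Related Works}\label{sec:related}
The closest work is~\cite{LSSM}. We take from it the model, the use of entropy together with Hall's theorem to remove coding, and the idea of folding a line. There, folds are chosen to align prescribed vertices of a sparse Hamiltonian graph. Here, they are random and serve to delete copies. Coffey and Klimesh~\cite{coffey} studied redundancy and coding in a different retrieval model, in which requests follow a random walk and the cost is the expected head movement. Uncoded zero-fragmentation stores go back to Ghosh's work on consecutive retrieval~\cite{ghosh}. Trade-offs between replication and block accesses are the subject of indexability theory~\cite{index}, where records are not coded.

Several ingredients of our proofs are familiar. Summing mutual informations over a laminar partition is used, for example, by Cohen, Schulman and Srivastava~\cite{CSS} to bound the rate of tree codes. The random order of cuts in Lemma~\ref{lem:entropy} is the one underlying randomized search trees~\cite{treaps}, and the scan in Lemma~\ref{lem:select} is a Vitali-type covering argument. Theorem~\ref{thm:jump}(a) uses the standard fact that generic combinations complete any side information, as in index coding~\cite{birkkol}. The gap between covers and partitions in Theorem~\ref{thm:jump}(b) is analogous to the separation of OR and SUM circuits~\cite{find}.

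\section{Future Work}\label{sec:future}
The following questions remain open.
\begin{enumerate}
\item \emph{Decide whether the multiplicative jump gain is bounded on systems $P(G,\le t)$.} Theorem~\ref{thm:jump} does not settle this, since embedding its files as paths in a graph creates many other files.
\item \emph{Remove the file length from the bound $O(\log(2t(r+1)))$.} For unrestricted $t$ and $n$, our results place the worst-case stretch gain between $\Omega(\log r)$ and $O(r)$.
\item \emph{Find the exact storage gain at zero fragmentation.} Over all file systems, it lies between $8/7$ and $3$.
\end{enumerate}

\end{document}
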